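\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ww}{\mathbf{w}}
\DeclareMathOperator{\im}{Im}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}

\title{The Exact Maximum Number of\\ Unfoldings of a Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest number of combinatorially distinct ways to cut a
convex polyhedron of $n$ vertices open to a simple polygon. A single
polyhedron admits every conceivable cut tree, and there are
$2^{\Theta(n\log n)}$ of these. For $n\ge5$, exactly $(n+1)(n-2)!$ of its
cut trees can be cut so as to give a convex polygon, which is also the most
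possible. This proves, in sharp form, a conjecture of Demaine, Demaine,
Lubiw, and O'Rourke.
\end{abstract}

\section{Introduction}

Cut the surface of a convex polyhedron (a \emph{polytope}) along a tree of
polygonal paths, which need not follow its edges. If the cut surface
flattens to a simple polygon, that polygon is an \emph{unfolding}.
Demaine, Demaine, Lubiw, and O'Rourke~\cite{ddlo02,ddlo00} count unfoldings
by their combinatorial \emph{cut trees}. The cut tree has a labeled node for
each vertex of the polytope, and an unlabeled node for each other point at
which the cut has degree different from $2$. Two cut trees are the same if
they are isomorphic as labeled graphs. We consider two questions:
\begin{enumerate}
\item How many cut trees can a polytope of $n$ vertices have?
\item How many of them can belong to \emph{convex unfoldings}, those in which
the polygon is convex?
\end{enumerate}
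For the first, the main result of~\cite{ddlo02} on unfolding is a lower bound
of $2^{\Omega(n)}$, which is accompanied by an upper bound of $2^{O(n^2)}$.
For the second, an exponential lower bound is conjectured there (see also
\cite[Conjecture~7.1]{ddlo00}). We know of no later progress on either.

We answer both exactly. A \emph{Greg tree}~\cite{flight} is a tree with $n$
labeled nodes and any number of unlabeled nodes, the latter of degree at least
$3$. Their number $g_n$ is $4,32,396,6692$ for $n=3,4,5,6$, and~\cite{oeis}
\[
 g_n\sim \frac{n^{n-2}}{\sqrt2\,e^{n/2}\,(2-\sqrt e)^{\,n-3/2}} .
\]
It is easy to see that every cut tree is a Greg tree. Our main result,
Theorem~\ref{thm:main}, is that on a suitable polytope every Greg tree is a cut
tree, and that the same polytope has as many convex unfoldings as the
Gauss--Bonnet theorem allows. We also close a gap left in~\cite{ddlo02} for
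the reverse process of folding. The maxima, for $n\ge5$, are as follows.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & In \cite{ddlo02} & Here\\ \hline
\ Cut trees & $2^{\Omega(n)}$, $2^{O(n^2)}$ & $g_n$\\
\ Cut trees of convex unfoldings\ \ & \ $2^{\Omega(n)}$ conjectured\ \
   & \ $(n+1)(n-2)!$\ \ \\
\ Gluing trees of a convex polygon\ \ & $\Omega(n^2)$, $O(n^3)$
   & $\Theta(n^3)$\\ \hline
\end{tabular}
\end{center}

Our polytope is a regular tetrahedron with $n-4$ extra vertices of tiny
curvature. The surface of the tetrahedron can be viewed, in infinitely many
ways, as a very stretched copy of itself. We give each tree its own view, and
then place the extra vertices so that they suit all the views at once.

Several ideas come from earlier work. Akiyama showed that the developments of
a regular tetrahedron tile the plane~\cite{akiyama}; the convex ones are
studied in~\cite{ahkn}. That stretching lets monotone cuts open without
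overlap is Ghomi's idea~\cite{ghomi}, although his stretching changes the
polytope and ours does not. The opening of cuts at vertices of small curvature
is analyzed by O'Rourke~\cite{orourke} and by Barvinok and Ghomi~\cite{bg}.
The constraint behind the convex upper bound is from~\cite{shephard,ddlo00}.

Unless stated otherwise, $n\ge5$ and $m=n-4$. The vertex labels are
$a,b,c,d,1,\dots,m$.

\section{Aleksandrov's Theorem and the Pillow}

We specify polytopes intrinsically. By Aleksandrov's theorem~\cite{alex}, a
sphere that is flat except at finitely many cone points, each of total angle
less than $2\pi$, is isometric to the surface of a polytope whose vertices are
those points. As in~\cite{ddlo02}, doubly covered convex polygons count as
polytopes.

Let $\Gamma$ be the group of maps $q\mapsto\pm q+\omega$ of $\R^2$, with
$\omega\in\Z^2$. The \emph{pillow} $\Sigma=\R^2/\Gamma$ is a sphere with four
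\emph{corners}, each of total angle $\pi$:
\[
 a=(\tfrac12,0),\quad b=(0,\tfrac12),\quad c=(\tfrac12,\tfrac12),\quad d=(0,0).
\]
Let $E=\R^2/\Z^2$. A \emph{configuration} is a tuple
$\yy=(y_1,\dots,y_m)\in E^m$ that projects to $m$ distinct noncorner points of
$\Sigma$, the \emph{marks}.

For complex $\tau$ put $z_\tau(s,t)=s+t\tau$, and write
$\ee(w)=e^{2\pi\ii w}$. If $\im\tau>0$, the product
\[
 \vartheta(z)=\prod_{l\ge0}\bigl(1-\ee(l\tau+z)\bigr)
              \prod_{l\ge1}\bigl(1-\ee(l\tau-z)\bigr)
\]
satisfies $\vartheta(z+1)=\vartheta(z)$ and
$\vartheta(z+\tau)=\vartheta(-z)=-\ee(-z)\vartheta(z)$. Choose representatives
of the $y_r$ in $\R^2$, and put $z_r=z_\tau(y_r)$. Then
\begin{equation}\label{eq:f}
 f(z)=\prod_{r=1}^m\frac{\vartheta(z-z_r)\,\vartheta(z+z_r)}{\vartheta(z)^2}
\end{equation}
is even and has periods $1$ and $\tau$. Modulo periods it has simple zeros at
the $\pm z_r$, a pole of order $2m$ at $0$, and no other zeros or poles. These
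properties determine $f$ up to a constant factor.

Let $S(\tau,\yy,\eps)$ be the pillow with the metric $|f(z)|^{-\eps}|dz|$,
where $z=z_\tau$. This is the usual conformal description of a flat cone
metric~\cite{troyanov}. Since $|z|^\beta|dz|$ has total angle $2\pi(1+\beta)$
at $0$, the curvatures (angle deficits) are
\[
 \pi\ \text{ at } a,b,c,\qquad \pi-2\pi m\eps\ \text{ at } d,\qquad
 2\pi\eps\ \text{ at each mark}.
\]
So for $0<\eps<1/(2m)$, $S(\tau,\yy,\eps)$ is a polytope with exactly $n$
vertices. For $\tau_0=e^{\pi\ii/3}$, $S(\tau_0,\yy,0)$ is a regular
tetrahedron. Scale will play no role.

\section{Stretching}

When $\tau$ approaches a real number $\xi$, the map $z_\tau$ makes figures long
and thin. We let the curvature of the marks shrink at the same rate. Call
$(\tau_k,\eps_k)$ a \emph{$(\xi,\delta)$-sequence} if $\im\tau_k>0$ and
\[
 \tau_k\to\xi,\qquad |\tau_k-\xi|=O(\im\tau_k),\qquad
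 \eps_k/\im\tau_k\to\delta>0 .
\]
We first show that one polytope can be stretched in many ways, and then compute
what its developments look like.

\subsection{Stretching: Many Views of One Polytope}

\begin{lemma}\label{lem:views}
Let $p_1,\dots,p_J$ be distinct primes, and put
$\gamma_j=\im\tau_0/|1+\tau_0/\sqrt{p_j}|^2\in(\frac13,1)$. Let $\delta>0$, and
let $U_1,\dots,U_J$ be nonempty open sets of configurations. Then there are
configurations $\xx_k$ and $\yy_{jk}\in U_j$, and numbers $\eps_k$ and
$\tau_{jk}$, such that for each $j$:
\begin{enumerate}
\item $(\tau_{jk},\eps_k)$ is a $(\sqrt{p_j},\delta/\gamma_j)$-sequence;
\item $S(\tau_0,\xx_k,\eps_k)$ is similar to $S(\tau_{jk},\yy_{jk},\eps_k)$,
with labels preserved.
\end{enumerate}
\end{lemma}
\begin{pf}
Let $\alpha,\beta$ be positive integers with $\alpha^2-p\beta^2=1$ and $\beta$
even. Put
\[
 M=\begin{pmatrix}\alpha&-p\beta\\-\beta&\alpha\end{pmatrix},\qquad
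 \tau=\frac{\alpha\tau_0+p\beta}{\beta\tau_0+\alpha}.
\]
Then $M\in SL_2(\Z)$ is the identity modulo $2$, so it acts on $\Sigma$ and
fixes the corners. Also $z_\tau\circ M=z_{\tau_0}/(\beta\tau_0+\alpha)$.
Because $f$ is determined up to a factor by its zeros and poles, $M$ is a
similarity from $S(\tau_0,\xx,\eps)$ to $S(\tau,M\xx,\eps)$. We have
\begin{equation}\label{eq:tau}
 \im\tau=\frac{\im\tau_0}{|\beta\tau_0+\alpha|^2},\qquad
 \tau-\sqrt p=\frac{\tau_0-\sqrt p}{(\alpha+\beta\sqrt p)(\beta\tau_0+\alpha)}.
\end{equation}

Squaring a positive solution of Pell's equation gives a number
$\rho_j=\alpha+\beta\sqrt{p_j}$ of this kind, and its positive powers are again
of this kind. By Dirichlet's theorem on simultaneous approximation, there are
$N_k\to\infty$ for which all the $N_k/\log\rho_j$ are within $o(1)$ of
integers. Raise each $\rho_j$ to the corresponding integer power, and let
$L_k=e^{N_k}/2$. We obtain solutions with $\alpha_{jk}\sim L_k$ and
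$\beta_{jk}\sim L_k/\sqrt{p_j}$. They define $M_{jk}$ and $\tau_{jk}$. With
$\eps_k=\delta/L_k^2$, claim~1 follows from~(\ref{eq:tau}).

For integer row vectors $\nu_j=(\nu_j',\nu_j'')$,
\[
 \frac1{L_k}\sum_j\nu_jM_{jk}\ \longrightarrow\
 \Bigl(\sum_j\nu_j'-\sum_j\frac{\nu_j''}{\sqrt{p_j}},\ \
       \sum_j\nu_j''-\sum_j\nu_j'\sqrt{p_j}\Bigr).
\]
The numbers $1,\sqrt{p_1},\dots,\sqrt{p_J}$ are linearly independent over
$\mathbb Q$, so the limit is nonzero unless all the $\nu_j$ vanish. Hence any
fixed nontrivial character of $E^J$, composed with
$x\mapsto(M_{1k}x,\dots,M_{Jk}x)$, has integral zero over $E$ for large $k$.
By Weyl's criterion, the images of Haar measure under these maps converge to
Haar measure on $E^J$.

Shrink each $U_j$ to a product $\prod_rU_{jr}$ of open sets. For large $k$ and
each $r$ there is now an $x_r\in E$ with $M_{jk}x_r\in U_{jr}$ for all $j$.
Discard the smaller $k$, and take $\xx_k=(x_1,\dots,x_m)$ and
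$\yy_{jk}=M_{jk}\xx_k$.
\end{pf}

\subsection{Stretching: The Developed Surface}

A \emph{drawing} of a Greg tree $T$ is a polygonal embedding of $T$ in $\Sigma$
with the nodes $a,b,c,d$ at the corners of those names, together with a
triangulation of $\Sigma$ by straight triangles that includes all its nodes and
segments. (Two triangles may share more than one edge.) The nodes $1,\dots,m$
give a configuration $\yy^0$. For $\yy$ in a small closed ball $B$ about
$\yy^0$, we may move these nodes to $\yy$, keep the other vertices fixed, and
still have a drawing.

Cutting along the tree gives a closed triangulated disk $D$. No corner is
interior to $D$, so $D$ lifts to the plane by a map $\lambda_\yy:D\to\R^2$.
This map is affine on each triangle, injective on the interior of $D$, and
continuous in $\yy$. We orient $D$ by it. Call a map from $D$ to the plane
\emph{positive} if it is affine with positive Jacobian on every triangle.

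Given $\tau$ and $\yy$, write $z=z_\tau\circ\lambda_\yy$. On the interior of
$D$, let $h$ be a logarithm of $\pm f$, and let $F_\eps$ be a primitive of
$e^{-\eps h}dz$. Then $F_\eps$ extends continuously to $D$, and it develops
$S(\tau,\yy,\eps)$ into the plane. The cuts are curved in this metric, so we
must straighten them. Let $\hat F_\eps$ agree with $F_\eps$ at the vertices of
$D$ and be affine on each triangle.

We use the following theorem of Ahlfors and Bers~\cite{ab}. If a Beltrami
coefficient $\mu$ on the Riemann sphere depends holomorphically on parameters,
as an element of the open unit ball of $L^\infty$, then so does each value of
the quasiconformal homeomorphism with coefficient $\mu$ that fixes
$0,1,\infty$.

\begin{lemma}\label{lem:straight}
Let $0<\eps_1<1/(2m)$, and suppose $\hat F_\eps$ is positive for all
$\eps\in[0,\eps_1]$. Then, up to scale, $\hat F_{\eps_1}$ is the development of
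$S(\tau,\yy,\eps_1)$ cut along a polygonal tree of combinatorial type $T$.
\end{lemma}
\begin{pf}
Write $S_\eps=S(\tau,\yy,\eps)$. The image of an edge $e$ under $\hat F_\eps$
has length $|\int_ef^{-\eps}dz|$, which depends neither on the lift of $e$ nor
on the branch. So the image triangles can be glued in the pattern of the
drawing, to form a sphere $S'_\eps$. We must show that $S'_{\eps_1}$ is similar
to $S_{\eps_1}$, with vertices corresponding.

First let $\eps$ be small. Surround each edge by a thin rhombus having that
edge as a diagonal, so that different rhombi meet only at common ends of their
edges. On a rhombus $\im\log f$ is bounded, so a primitive $F$ of
$f^{-\eps}dz$ has $\arg F'=O(\eps)$. A difference quotient of $F$ is an average
of $F'$. Thus $F$ is injective on the rhombus and turns every chord by
$O(\eps)$. The two halves of the boundary of the rhombus therefore go to
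opposite sides of the line through the images of the ends of the edge. So the
segment joining those images lies inside the image of the rhombus, and pulls
back to a geodesic of $S_\eps$. Replace every edge by this geodesic. Each face
becomes a flat disk with three geodesic sides, that is, a Euclidean triangle,
and it has the required side lengths. So $S'_\eps$ is isometric to $S_\eps$ for
small $\eps$.

Now we continue analytically. The integrals $\int_ef^{-\eps}dz$ are analytic in
$\eps$, and no triangle degenerates on $[0,\eps_1]$. So the total angles at the
vertices of $S'_\eps$ are real-analytic there. The piecewise affine map
$S_0\to S'_\eps$ has, on each triangle, a Beltrami coefficient
$\mu(\eps)\,d\bar z/dz$ with $\mu(\eps)$ real-analytic and $|\mu(\eps)|<1$.
Uniformize $S'_\eps$ so that $a,b,c$ go to $0,1,\infty$. By the Ahlfors--Bers
theorem, with one parameter per triangle, the positions of all the vertices are
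real-analytic in $\eps$.

For small $\eps$ these angles and positions are those of $S_\eps$, which are
respectively affine and constant in $\eps$. So they agree at $\eps_1$ as well.
The logarithm of the ratio of the two metrics is then a bounded harmonic
function on a finitely punctured sphere, and hence is constant.
\end{pf}

Fix $\xi=\sqrt p$ with $p$ prime. We use $\sigma=s+t\xi$ as the horizontal
coordinate on $\R^2$, and $t$ as the vertical one. The next lemma says that in
the limit, curvature moves the vertices of $D$ only vertically.

\begin{lemma}\label{lem:limit}
Fix a drawing of $T$. There are $\delta_0>0$ and functions $Y_\yy:D\to\R$,
affine on triangles and continuous in $\yy\in B$, for which the maps
\[
 \Phi_{\yy,\delta}=(\sigma\circ\lambda_\yy,\ t\circ\lambda_\yy-\delta Y_\yy),
 \qquad 0\le\delta\le\delta_0,
\]
are positive and the following hold.
\begin{enumerate}
\item Let $(\tau_k,\eps_k)$ be a $(\xi,\delta)$-sequence with
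$\delta<\delta_0$. For all large $k$ and all $\yy\in B$, the polytope
$S(\tau_k,\yy,\eps_k)$ can be cut along a polygonal tree of type $T$ so that
its development is, up to scale, a positive map on $D$. After the vertical
coordinate is divided by $\im\tau_k$, these maps converge to
$\Phi_{\yy,\delta}$, uniformly on $D\times B$.
\item Let $u,u'$ be vertices of $D$ with $\lambda_\yy(u)=\lambda_\yy(u')=q$.
Suppose an arc from $u$ to $u'$ through the interior of $D$ lifts to a
counterclockwise simple closed polygon enclosing no point of $\Z^2$. Then
\[
 Y_\yy(u')-Y_\yy(u)=2\pi\sum_\omega\bigl(\sigma(q)-\sigma(\omega)\bigr),
\]
where $\omega$ runs over the enclosed lifts of marks.
\end{enumerate}
\end{lemma}
\begin{pf}
Let $\tau\to\xi$ with $|\tau-\xi|=O(\eta)$, where $\eta=\im\tau>0$. We
construct a logarithm $h$, and a primitive $H$ of $h\,dz$ that converges
uniformly on $D\times B$ to a continuous limit independent of the sequence.

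\emph{Small denominators.} Let $\|\cdot\|$ denote distance to the nearest
integer. Since $\xi$ is a quadratic irrational, $\|j\xi\|=\Omega(1/j)$. For
$N\le j<2N$ the numbers $j\xi$ modulo $1$ are thus at distance $\Omega(1/N)$
from each other and from $0$. So the sum of $1/\|j\xi\|$ over this range is
$O(N\log 2N)$, and
\begin{equation}\label{eq:sum}
 \sum_{j\ge1}\frac1{j^{5/4}\,\|j\xi\|}<\infty .
\end{equation}
Further, $|1-\ee(j\tau)|\ge1-e^{-2\pi j\eta}\ge\frac12\min(1,j\eta)$, while
$|\ee(j\tau)-\ee(j\xi)|=O(\min(1,j\eta))$. Therefore, uniformly in $j$,
\begin{equation}\label{eq:den}
 \|j\xi\|\le|1-\ee(j\xi)|=O\bigl(|1-\ee(j\tau)|\bigr).
\end{equation}

By~(\ref{eq:f}) it suffices to treat $\log\vartheta(w)$, where $w$ is $z$ or
$z\pm z_r$. Choose an integer $K$, depending only on the drawing and $B$, such
that always $|\im w|\le(K-1)\eta$.

\emph{Factors with $l\ge K$.} Their product has the logarithm
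\[
 -\sum_{j\ge1}\frac{\ee(j(K\tau+w))+\ee(j(K\tau-w))}{j\,(1-\ee(j\tau))}.
\]
Each exponential in the numerator has modulus at most
$e^{-2\pi j\eta}\le\min(1,(j\eta)^{-1/4})$. By (\ref{eq:sum})
and~(\ref{eq:den}) the series is $O(\eta^{-1/4})$. Its termwise primitive has
$j$th term $O(j^{-2}/\|j\xi\|)$, and each term converges uniformly as
$\tau\to\xi$. So this primitive converges uniformly.

\emph{Factors with $l<K$.} These have the form $1-\ee(w')$, where
$w'=l\tau\pm w$ satisfies $|w'|\le R$ for a fixed integer $R$ once
$|\tau-\xi|\le1$. Write
$1-\ee(w')=\psi(w')\prod_{j=-R}^{R}(w'-j)$, with $\psi$ holomorphic and
zero-free in $|w'|<R+1$. A fixed logarithm of $\psi$ is bounded on
$|w'|\le R$, and a fixed primitive of it, evaluated at $w'$, converges
uniformly.

Up to sign, each linear factor is $Z_\tau=z_\tau(\lambda_\yy(u)-\omega)$, where
$u\in D$ and $\omega=\omega(\yy)$ is a lift of $d$ or of a mark. It does not
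vanish for $u$ interior to $D$. So the subset of $D\times B$ where
$Z_\ii\ne0$ is simply connected, and carries a continuous $\log Z_\ii$. The
imaginary part of this logarithm varies by at most $\pi$ on each triangle, so
it is bounded. For $\im\tau\ge0$ the ratio $Z_\tau/Z_\ii$ is never a negative
real number. Adding its principal logarithm to $\log Z_\ii$ defines
$\log Z_\tau$, continuously and with bounded imaginary part, wherever
$Z_\tau\neq0$. Hence the primitive $Z_\tau\log Z_\tau-Z_\tau$, extended by
zero, is jointly continuous in $(u,\yy,\tau)$ for $\im\tau\ge0$. It too
converges uniformly.

This constructs $h$ and $H$. At the vertices of $D$ set
$Y_\yy=\lim\im H$. By compactness, $\Phi_{\yy,\delta}$ is positive for all
$\yy\in B$ and $0\le\delta\le\delta_0$, for some $\delta_0\in(0,1)$.

\emph{Claim 1.} We have $|h|\le O(\eta^{-1/4})+\sum\bigl|\log|Z_\tau|\bigr|$,
the sum being over a fixed number of linear factors. For $0\le\eps\le\eta$ and
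$\eta$ small, the singularities of $|h|^2e^{\eps|h|}$ are uniformly integrable
on segments. So along any edge of $D$,
\[
 \int|e^{-\eps h}-1+\eps h|\,|dz|\ \le\ \eps^2\int|h|^2e^{\eps|h|}\,|dz|
 \ =\ O(\eta^{3/2}).
\]
With a suitable constant of integration, then,
$F_\eps=z-\eps H+O(\eta^{3/2})$ at every vertex of $D$. Since
$\im z=\eta\,t\circ\lambda_\yy$,
\[
 \bigl(\operatorname{Re}\hat F_\eps,\ \eta^{-1}\im\hat F_\eps\bigr)
 =\Phi_{\yy,\,\eps/\eta}+o(1)
\]
uniformly for $\yy\in B$ and $0\le\eps\le\delta_0\eta$. For large $k$,
$\hat F_\eps$ is therefore positive for all $\eps\in[0,\eps_k]$, and
Lemma~\ref{lem:straight} gives the claim.

\emph{Claim 2.} Put $z_q=z_\tau(q)$. The function $(z-z_q)h$ tends to $0$ at
both ends of the arc, and $(z-z_q)f'/f$ is holomorphic at $z_q$. Integrating by
parts,
\[
 H(u')-H(u)=-\oint(z-z_q)\frac{f'}{f}\,dz=2\pi\ii\sum_\omega z_\tau(q-\omega).
\]
Take imaginary parts and let $\tau\to\xi$.
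\end{pf}

\section{Combinatorial Enumeration}

Say that a Greg tree $T$ is \emph{realizable at} $\xi$ if, for every
sufficiently small $\delta>0$, there is a nonempty open set $U$ of
configurations with this property: for every $(\xi,\delta)$-sequence, all large
$k$, and all $\yy\in U$, the tree $T$ is the cut tree of an unfolding of
$S(\tau_k,\yy,\eps_k)$. It is \emph{convexly realizable} if these unfoldings
can be taken convex. Lemma~\ref{lem:views} will let us treat the trees one at
a time.

To rule out overlap we use a standard fact. A positive map that takes
$\partial D$ to a simple closed polygon is injective, because the number of
preimages of a generic point is the winding number of that polygon about it.
Both hypotheses survive small perturbations of the images of the vertices.

\subsection{Combinatorics: Unfolding}

We begin with the tetrahedron itself. The following is a form of Akiyama's
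tiling theorem~\cite{akiyama}. We give a proof because we need to know that the
boundary does not even touch itself.

\begin{lemma}\label{lem:tile}
Cut $\Sigma$ along a polygonal tree that contains the four corners and has all
its leaves among them. The resulting closed disk lifts injectively to $\R^2$.
\end{lemma}
\begin{pf}
Let $G\subset\R^2$ be the preimage of the tree. It has no leaves, since degrees
double at the corners. Its faces are the $\Gamma$-images of the lift $W$ of the
open disk.

Suppose two boundary points of the disk lift to the same point $q$. A polygonal
arc joining them through the interior lifts to a simple closed polygon
$C\subset W\cup\{q\}$. Its two ends reach $q$ in different sectors of $G$, so
an edge of $G$ enters the interior of $C$. The part of $G$ inside $C$, together
with $q$, is a finite graph with no leaf except possibly $q$. It contains a
cycle, so $C$ encloses a face congruent to $W$. But the convex hull of $C$ lies
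in that of $\overline W$ and contains at most one of its extreme points. It
therefore has smaller area, a contradiction.
\end{pf}

\begin{lemma}\label{lem:general}
Every Greg tree $T$ is realizable at $\sqrt p$, for every prime $p$.
\end{lemma}
\begin{pf}
The \emph{core} of $T$ is the smallest subtree containing $a,b,c,d$. Deleting
its arcs leaves one \emph{branch} rooted at each core node. Embed the core
polygonally in $\Sigma$ in any way, with $a,b,c,d$ at the corners. By
Lemma~\ref{lem:tile} it cuts $\Sigma$ open to a simple polygon $P_0$.

Every core node is a corner or has degree at least $2$ in the core. So it has a
copy on $\partial P_0$ at which the interior angle is at most $\pi$. Choose a
nonvertical direction pointing into $P_0$ there. Draw the branch as a tiny
straight-line tree, all of whose edges lead away from the root in nearly that
direction. Then $\sigma$ strictly decreases along all edges of the branch, or
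strictly increases along all of them. The branches are disjoint and meet
$\partial P_0$ only at their roots. Triangulate to obtain a drawing of $T$. The
disk $D$ is $P_0$ slit along the branches. For now we omit the subscript
$\yy^0$.

Suppose distinct points $u,u'\in\partial D$ have the same lift $q$. Then $q$
lies on a branch. We claim that the two points can be named so that
\begin{enumerate}
\item[(i)] small neighborhoods of $u$ and $u'$ lift weakly above and weakly
below, respectively, the graph of one function of $\sigma$; and
\item[(ii)] $Y(u)<Y(u')$.
\end{enumerate}
Suppose the branch grows leftward, that is, with $\sigma$ decreasing. Order the
sectors at $q$ counterclockwise, starting from the parent edge, or from
$\partial P_0$ if $q$ is the root. Let the sector of $u$ come before that of
$u'$. At least one child edge $e$ lies between them. For the graph in~(i), take
$e$ together with the parent edge. At the root take the line through $e$, which
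works because the angle of $P_0$ there is at most $\pi$.

For~(ii), first let $q$ be a vertex of the triangulation. Go counterclockwise
from $u$ to $u'$, closely around the subtrees that lie between the two sectors.
This loop encloses no point of $\Z^2$. It encloses at least one mark, since the
leaves of $T$ are labeled, and every enclosed mark is strictly left of $q$. So
Lemma~\ref{lem:limit}(2) gives~(ii). At a point interior to an edge, (ii)
follows by interpolation: the difference is positive at the end nearer the
root, and nonnegative at the other end. If the branch grows rightward, the
counterclockwise loop runs from the lower sector to the upper one, and the
marks are right of $q$. The two signs cancel, and the claim holds again.

We next show that $\Phi_\delta$ is injective on $\partial D$ for all small
$\delta>0$. If not, there are $\delta\to0$ and points $u_\delta\ne u'_\delta$
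of $\partial D$ with equal images, converging to points $u,u'$ with equal
lifts.

If $u\neq u'$, name them as in the claim. The lifts of $u_\delta$ and
$u'_\delta$ have the same $\sigma$, so by~(i) the first is at least as high as
the second. By~(ii), $Y(u_\delta)<Y(u'_\delta)$ eventually. So
$\Phi_\delta(u_\delta)$ is strictly higher than $\Phi_\delta(u'_\delta)$, a
contradiction.

If $u=u'$, then $u$ is a vertex, and the images of its two boundary edges leave
$\Phi_\delta(u)$ in the same direction. Letting $\delta\to0$ shows that $u$ has
angle $2\pi$, so it is a leaf of a branch. The far ends of the two edges then
have the same $\sigma$, different from that of $u$, and by~(ii) their images
have different heights. So the directions differ, again a contradiction.

Fix a small $\delta$. Every piecewise affine map on the triangulation of $D$
that is close enough to $\Phi_{\yy^0,\delta}$ embeds $D$ as a simple polygon.
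By Lemma~\ref{lem:limit}(1), a small neighborhood of $\yy^0$ serves as $U$.
\end{pf}

\subsection{Combinatorics: Convex Unfolding}

A convex unfolding asks for more. Where the cut passes through a mark, both of
its sides must receive an angle of at most $\pi$, and the total slack is only
$2\pi\eps$.

\begin{lemma}\label{lem:convex}
Every Greg tree $T$ whose leaves are among $a,b,c$ is convexly realizable at
$\sqrt p$, for every prime $p$.
\end{lemma}
\begin{pf}
Suppress the marks of degree $2$, and call what remains the \emph{skeleton}.
Up to a permutation of $a,b,c$ there are three possibilities. Each arises from
a convex fundamental domain of $\Gamma$, its \emph{model}, which we give in the
coordinates $(s,t)$.
\begin{enumerate}
\item The path $a,d,b,c$. The model is $[0,1]\times[0,\frac12]$. Its long sides
are folded at their midpoints, and its short sides are glued together.
\item A `{\tt Y}' with center $d$. The model is the triangle
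$(0,0),(1,0),(0,1)$, with each side folded at its midpoint.
\item A `{\tt Y}' whose center is unlabeled or a mark, with $d$ on the leg to
$a$. The model is the pentagon
$(0,0)$, $(1,0)$, $(\frac78,\frac38)$, $(\frac18,\frac58)$,
$(-\frac18,\frac38)$. Its first, third, and fourth sides are folded at their
midpoints $a,c,b$, and the other two are glued by a translation.
\end{enumerate}
The group $SL_2(\Z)$ fixes $d$ and induces every permutation of $a,b,c$. So a
fixed finite list of models covers all skeletons. Their sides have rational
directions, so none is vertical in the coordinates $(\sigma,t)$.

Place the suppressed marks along the arcs of the skeleton in the order that $T$
prescribes, and triangulate the model by coning from an interior point. This is
a drawing of $T$. The boundary vertices of $D$ are the strictly convex vertices
of the model, the leaves, and two copies of each suppressed mark. Take $B$ and
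$\delta$ so small that $\Phi_{\yy,\delta}(\partial D)$ is simple, has no
vertical edge, and is still strictly convex at the vertices of the model.

Each arc of the skeleton appears as two segments of the boundary. Choose one of
them, and with it one copy of each suppressed mark $r$ on that arc. Traverse
$\Phi_{\yy,\delta}(\partial D)$ counterclockwise, and let $\kappa_r$ be the
slope after the chosen copy of $r$ minus the slope before it.

Starting from $\yy^0$, move each suppressed mark $r$ so that its chosen copy
moves vertically by $w_r$. Here $\ww=(w_r)$ ranges over a closed ball about $0$
that keeps $\yy$ interior to $B$. No horizontal coordinate changes, so
\[
 (\kappa_r)=A\ww-\delta\,G(\ww),
\]
with $A$ linear, $G$ continuous, and both independent of $\delta$. The map $A$
is invertible, because a piecewise linear function that vanishes at both ends
of a segment and has no change of slope is zero. For small $\delta$, the map
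\[
 \ww\mapsto\delta A^{-1}\bigl((\pi,\dots,\pi)+G(\ww)\bigr)
\]
takes the ball into itself. By Brouwer's theorem it has a fixed point, and
there every $\kappa_r$ equals $\pi\delta$. So the open set
\[
 U=\{\yy\in\operatorname{int}B:\ \tfrac12\pi\delta<\kappa_r<\tfrac32\pi\delta
      \text{ for every suppressed mark } r\}
\]
is nonempty.

Take a $(\xi,\delta)$-sequence, a large $k$, and $\yy\in U$. The development
given by Lemma~\ref{lem:limit}(1) is a simple polygon, and we check its angles.
It is strictly convex at the vertices of the model, since vertical scaling
preserves this. At a leaf its angle is the total angle at $a$, $b$, or $c$,
which is exactly $\pi$. Undoing the vertical scaling multiplies slopes by
$\im\tau_k$. So the exterior angle at the chosen copy of $r$ is
\[
 (\kappa_r+o(1))\im\tau_k=(\kappa_r/\delta+o(1))\,\eps_k ,
\]
uniformly on $U$. This lies strictly between $0$ and $2\pi\eps_k$. The exterior
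angles at the two copies of $r$ sum to its curvature $2\pi\eps_k$, so the other
one is positive too. The polygon is convex.
\end{pf}

\subsection{Combinatorics: The Exact Counts}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $n\ge5$. A polytope of $n$ vertices has at most $g_n$ cut trees, and at
most $(n+1)(n-2)!$ of them belong to convex unfoldings. There is a polytope $Q$
of $n$ vertices that attains both bounds. Its unfoldings, one for each tree,
can be chosen pairwise incongruent.
\end{theorem}
\begin{pf}
A leaf of curvature $\gamma$ unfolds to a boundary point with interior angle
$2\pi-\gamma$. In a simple polygon this forces $\gamma>0$. So leaves are
labeled, and every cut tree is a Greg tree.

In a convex polygon it forces $\gamma\ge\pi$. The $n\ge5$ curvatures are
positive and sum to $4\pi$, so at most three vertices qualify. We count the
Greg trees whose leaves lie among three given labels. There are $3(n-2)!$
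paths. The others are `{\tt Y}'s, and $j$ labels can be arranged along three
legs in $(j+2)!/2$ ways. This gives $(n-1)!/2$ trees with an unlabeled center,
and $(n-3)(n-2)!/2$ with a labeled one. The total is $(n+1)(n-2)!$.

For the construction, list all Greg trees $T_1,\dots,T_J$, where $J=g_n$, and
assign them distinct primes $p_j$. By Lemma~\ref{lem:general}, $T_j$ is
realizable at $\sqrt{p_j}$. If its leaves are among $a,b,c$, we use
Lemma~\ref{lem:convex} instead. Choose $\delta$ so small that each
$\delta/\gamma_j$ is small enough for $T_j$, and let $U_j$ be the resulting
open set. Apply Lemma~\ref{lem:views}. For large $k$, the polytope
$Q=S(\tau_0,\xx_k,\eps_k)$ is similar, for every $j$, to a polytope with an
unfolding of the required kind whose cut tree is $T_j$. So $Q$ has all these
unfoldings.

Finally we make them incongruent. After vertical scaling, the convex unfolding
for $T_j$ is as close as we wish to one of finitely many models. For large
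$p_j$ it thus has horizontal width $\Theta(\sqrt{p_j})$ and area $\Theta(1)$,
with absolute constants. Before scaling, its squared diameter divided by its
area is $\Theta(p_j/\im\tau_{jk})=\Theta(p_j\delta/\eps_k)$. This similarity
invariant separates the convex unfoldings if the primes grow fast enough. In
each remaining unfolding, replace a short piece of a cut by a tiny zigzag, so
that the polygon has a number of vertices shared by no other.
\end{pf}

For $n=3$ and $n=4$ both maxima equal $g_n$. The doubly covered equilateral
triangle unfolds to a rhombus along each of the three paths, and to a regular
hexagon along a `{\tt Y}'. The $32$ Greg trees with $n=4$ have five shapes.
Three are the skeletons in Lemma~\ref{lem:convex}. The two with four leaves
come from the fundamental domain $[-\frac14,\frac34]\times[0,\frac12]$ and from
the square with vertices $(\frac14,-\frac14)$, $(\frac34,\frac14)$,
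$(\frac14,\frac34)$, $(-\frac14,\frac14)$. Applying $z_{\tau_0}$ gives five
convex unfoldings of the regular tetrahedron, and its symmetries supply all the
labelings.

\subsection{Combinatorics: Folding}

A length-preserving gluing of the boundary of a polygon to itself is an
\emph{Aleksandrov gluing} if it produces a sphere with total angle at most
$2\pi$ at every point. The boundary becomes the \emph{gluing tree}, each node
of which is labeled by the polygon vertices and edges that meet there. A
convex $n$-gon has $O(n^3)$ gluing trees, and some have
$\Omega(n^2)$~\cite{ddlo02}. Closing this gap was left open there. One very
sharp vertex suffices to close it.

\begin{theorem}
For every $n\ge4$ there is a convex $n$-gon whose Aleksandrov gluings have at
least $\binom{n-1}{3}$ different gluing trees. Hence the maximum is
$\Theta(n^3)$.
\end{theorem}
\begin{pf}
Space $v_1,\dots,v_{n-1}$ evenly along a semicircle, including its ends. Put
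$v_0$ on its axis, on the other side of the diameter, so far away that the
interior angle at $v_0$ is less than every exterior angle. Perturb the polygon
so that its edge lengths are linearly independent over $\mathbb Q$. This is
possible because adjacent edges are not parallel, so every nontrivial
combination of the lengths has nonzero gradient.

Choose $1\le j<k<l\le n-1$. Glue $v_0$ to $v_j$, pinching the boundary into two
loops. Zip the loop $v_0,v_1,\dots,v_j$ shut, starting from the pinch. Let the
other loop have length $\ell$. Parametrize it by arc length from $v_j$, with
$v_r$ at position $s_r$, and glue it by the reflection
$s\mapsto s_k+s_l-s \pmod\ell$. The result is a sphere. The pinch carries an
angle less than $\pi$ and receives one more boundary point. Everywhere else at
most two boundary points meet. So this is an Aleksandrov gluing.

The numbers $s_{j+1},\dots,s_{n-1},\ell$ are independent over $\mathbb Q$, so
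the only pair of vertices that the reflection matches is $v_k,v_l$. Likewise
the zipping matches no vertices other than $v_0,v_j$. Thus exactly two nodes
carry two vertex labels, namely $\{v_0,v_j\}$ and $\{v_k,v_l\}$, and the gluing
tree determines $(j,k,l)$.
\end{pf}

\section{Open Problems}

Theorem~\ref{thm:main} concerns the best polytope, and its proof is not
quantitative. This leaves several questions.
\begin{enumerate}
\item What is the \emph{smallest} number of cut trees of a polytope of $n$
vertices? Is it $2^{\Omega(n\log n)}$? To our knowledge it is still open
whether every polytope has a cut tree that is a path~\cite{zipper}.
\item How large can the smallest curvature be on a polytope that attains the
bounds of Theorem~\ref{thm:main}?
\item Our convex unfoldings are extremely thin. How many cut trees can belong
to convex unfoldings of bounded aspect ratio?
\end{enumerate}

\begin{thebibliography}{DDLO00}
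\small

\bibitem[AB60]{ab} L.~Ahlfors and L.~Bers. Riemann's mapping theorem for
variable metrics. \emph{Ann. of Math.}, 72:385--404, 1960.

\bibitem[AHKN06]{ahkn} J.~Akiyama, K.~Hirata, M.~Kobayashi, and G.~Nakamura.
Convex developments of a regular tetrahedron. \emph{Comput. Geom.}, 34:2--10,
2006.

\bibitem[Aki07]{akiyama} J.~Akiyama. Tile-makers and semi-tile-makers.
\emph{Amer. Math. Monthly}, 114:602--609, 2007.

\bibitem[Ale05]{alex} A.~D. Alexandrov. \emph{Convex Polyhedra}. Springer,
2005.

\bibitem[BG20]{bg} N.~Barvinok and M.~Ghomi. Pseudo-edge unfoldings of convex
polyhedra. \emph{Discrete Comput. Geom.}, 64:671--689, 2020.

\bibitem[DDL$^+$10]{zipper} E.~D. Demaine, M.~L. Demaine, A.~Lubiw,
A.~Shallit, and J.~L. Shallit. Zipper unfoldings of polyhedral complexes. In
\emph{Proc. 22nd Canad. Conf. Comput. Geom.}, 2010.

\bibitem[DDLO00]{ddlo00} E.~D. Demaine, M.~L. Demaine, A.~Lubiw, and
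J.~O'Rourke. Examples, counterexamples, and enumeration results for foldings
and unfoldings between polygons and polytopes. Technical Report 069, Smith
College, 2000. arXiv:cs/0007019.

\bibitem[DDLO02]{ddlo02} E.~D. Demaine, M.~L. Demaine, A.~Lubiw, and
J.~O'Rourke. Enumerating foldings and unfoldings between polygons and
polytopes. \emph{Graphs Combin.}, 18:93--104, 2002. arXiv:cs/0107024.

\bibitem[Fli90]{flight} C.~Flight. How many stemmata? \emph{Manuscripta},
34:122--128, 1990.

\bibitem[Gho14]{ghomi} M.~Ghomi. Affine unfoldings of convex polyhedra.
\emph{Geom. Topol.}, 18:3055--3090, 2014.

\bibitem[OEIS]{oeis} The On-Line Encyclopedia of Integer Sequences, entry
A005263. Asymptotic formula by V.~Kotesovec, 2013.

\bibitem[O'R16]{orourke} J.~O'Rourke. Unfolding convex polyhedra via radially
monotone cut trees. arXiv:1607.07421, 2016.

\bibitem[She75]{shephard} G.~C. Shephard. Convex polytopes with convex nets.
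\emph{Math. Proc. Cambridge Philos. Soc.}, 78:389--403, 1975.

\bibitem[Tro86]{troyanov} M.~Troyanov. Les surfaces euclidiennes \`a
singularit\'es coniques. \emph{Enseign. Math.}, 32:79--94, 1986.

\end{thebibliography}
\end{document}
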